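\documentclass[letterpaper]{scrartcl}
\usepackage[total={16.2cm,23.5cm}]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[numbers,sort]{natbib}
\usepackage{hyperref}
\renewcommand*{\le}{\leqslant}
\renewcommand*{\ge}{\geqslant}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator*{\avg}{avg}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}
\title{Proportionality for Additive Utilities\\ up to a Constant Number of Proposed Projects}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider participatory budgeting with arbitrary costs and additive utilities. For approval ballots, Proportional Approval Voting (PAV) guarantees that no unelected candidate offers the voters a marginal gain as large as its cost. We prove that this guarantee extends to all additive utilities, with no loss in the budget, if the gain is measured after adding a constant number $\gamma$ of copies of the candidate. Such an outcome can be computed in expected polynomial time, and $\gamma$ cannot be smaller than two. Consequently, no group can spend its share of the budget on unelected projects so that every member gains more than $\gamma$ times her utility for the best project \emph{in that proposal}. Previous bounds of this kind either lose a multiplicative factor or depend on the best project in the whole election. If projects can be funded repeatedly, we obtain the core up to $\gamma$ proposed projects. In general, we obtain the $(1+\varepsilon)$-approximate core up to $O(\varepsilon^{-3})$ proposed projects.
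\end{abstract}

\section{Introduction}

In participatory budgeting we choose projects, called candidates, whose total cost must fit within a budget. The strongest formalizations of proportionality in this model are variants of the \emph{core}: no group of voters should be able to take its share of the budget and propose something that all its members prefer. \citet{BGP} recently proved that the core is nonempty for approval-based committee elections. For additive utilities the core can be empty, and so we allow an error of a few projects. It matters a great deal which projects these are.

\citet{SkoCore} showed that there is always an outcome at which no group can give each member a gain as large as her utility for her best project \emph{in the whole election}. This bound says nothing about a voter who cares a lot about one project that she has no chance of getting. The axioms introduced in \cite{SkoRobust} avoid this problem, since they measure the error by a project that the group actually \emph{proposes}. That paper defines Core+ up-to-one and shows that it implies a natural additive version of the marginal-gain bound of PAV. It leaves open which existence and computational guarantees are possible for this bound.

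The known approximations lose a multiplicative factor. For the Method of Equal Shares the factor is logarithmic in the range of utilities~\cite{PPS}. \citet{MSWW} obtain the factor $9.27$, up to one arbitrary project. The question also contains a well-known ordinal problem. If each voter's utilities are far apart, then the marginal-gain bound says that few voters prefer any single candidate to the whole outcome. Such outcomes exist only after a constant-factor relaxation of the quota~\cite{JMW,CLRVW,SNL}. This relaxation cannot be applied to all voters, because voters who want many small projects need their entire share.

\emph{We show that the marginal-gain bound can always be met up to a constant number of copies of the challenger, with the exact budget and in expected polynomial time} (Theorem~\ref{thm:main}). The constant depends on no parameter of the election. We are not aware of an earlier bound of this form, even with a slowly growing function in place of the constant. The theorem gives an exact core guarantee against all proposals made of unelected candidates. For proposals that reuse elected candidates we fall short of an exact guarantee, and prove one with a factor of $1+\varepsilon$ (Theorem~\ref{thm:core}).

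Our proof spends about half of the budget at random, and the other half by local search. Both ingredients are known. Sampling from a fractional solution, and repeating this for the unlucky voters, appears in \cite{JMW,MSWW,SNL}; the last of these papers uses market equilibria with personal thresholds. Local search on a logarithmic objective underlies the analysis of PAV~\cite{JR,AEHLSS} and the results of \citet{FMS}. What is new is a way of joining them without losing any of the budget. We show that the sampled candidates can be kept at a loss that is only quadratic in the sampling error. A quadratic discount on large candidates pays for this loss and for all the unlucky voters.

\section{Preliminaries}

An \emph{election} consists of a set $C$ of $m$ candidates, a set $V$ of $n$ voters, and a budget $b>0$. Candidate $c$ has a cost $\cost(c)>0$, and voter $i$ has a utility $u_i(c)\ge 0$ for it. Functions on candidates are extended to sets by summation. An outcome $W\subseteq C$ is \emph{feasible} if $\cost(W)\le b$. It is convenient to measure costs in voters' shares:
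\[
q(c)=\frac{n}{b}\cdot\cost(c).
\]
Thus $W$ is feasible if $q(W)\le n$, and a group $S$ can \emph{afford} $T\subseteq C$ if $q(T)\le |S|$.

We write $V_c=\{i\colon u_i(c)>0\}$ and $M_i(T)=\max_{c\in T}u_i(c)$, with $M_i(\emptyset)=0$. For functions $x,f$ on the same set of candidates, let $x\cdot f=\sum_c x(c)f(c)$. Finally, $t_+=\max(t,0)$.

\begin{definition}[Core up-to-$\gamma$]
A feasible outcome $W$ is in the \emph{$\theta$-core up-to-$\gamma$} if for each nonempty $S\subseteq V$ and each $T\subseteq C$ that $S$ can afford, some $i\in S$ has
\[
u_i(T)\le \theta\, u_i(W)+\gamma\, M_i(T\setminus W).
\]
For $\theta=1$ we speak of the \emph{core up-to-$\gamma$}. \hfill$\lrcorner$
\end{definition}

The next example shows why we do not use $M_i(C)$ in this definition.

\begin{example}[Irrelevant projects]
Take any election with $n\ge2$. For each voter $i$ add a candidate of cost $b$ that only she values, and that she values above all old candidates together. Only the whole electorate can afford a new candidate, and it can afford only one. Hence, for every affordable $T$, some member of the group has $u_i(T)<M_i(C)$. The empty outcome therefore meets the guarantee stated in terms of $M_i(C)$, whatever the original election was. \hfill$\lrcorner$
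\end{example}

\section{Bounded PAV Improvement for Additive Utilities}

In approval-based committee elections, PAV returns committees with $\sum_{i\in V_c}1/(u_i(W)+1)<q(c)$ for all $c\notin W$. This property is known as bounded PAV improvement (BPI)~\cite{GY}. For $\gamma=1$, the following definition is its additive version from \cite[Section~5.3]{SkoRobust}, written there as $\Phi_{\mathrm{wH}}(W)<n/b$.

\begin{definition}[BPI up-to-$\gamma$]
A feasible outcome $W$ satisfies \emph{BPI up-to-$\gamma$} if for every $c\in C\setminus W$,
\begin{align}\label{eq:bpi}
\sum_{i\in V_c}\frac{u_i(c)}{u_i(W)+\gamma\,u_i(c)}<q(c). \tag{BPI}
\end{align}
\hfill$\lrcorner$
\end{definition}

Intuitively, each voter spreads her share over $W$ and $\gamma$ copies of $c$, in proportion to her utilities. The axiom says that a copy of $c$ does not collect its cost. It can be checked in $O(nm)$ arithmetic operations, and it is unaffected by rescaling a voter's utilities. We can now state the main result.

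\begin{theorem}\label{thm:main}
Every election with additive utilities has an outcome that satisfies BPI up-to-$6433$. An outcome that satisfies BPI up-to-$2^{34}$ can be computed by a randomized algorithm in expected polynomial time.
\end{theorem}

We did not optimize the constants. Before the proof, let us see what the axiom gives. The arguments below follow those for approval ballots~\cite{PS,BGPSW}.

\begin{proposition}\label{prop:impl}
Let $W$ satisfy BPI up-to-$\gamma$, and let $S\subseteq V$ be nonempty.
\begin{enumerate}
\item[(a)] If $S$ can afford $T\setminus W$, then some $i\in S$ has $u_i(T\setminus W)\le u_i(W)+\gamma M_i(T\setminus W)$. In particular, $W$ meets the condition of the core up-to-$\gamma$ for every $T$ disjoint from $W$, and $W$ is in the $2$-core up-to-$\gamma$.
\item[(b)] If $c\notin W$ and $u_S(c):=\sum_{i\in S}u_i(c)>0$, then
\[
\frac{\cost(c)}{u_S(c)}\sum_{i\in S}\frac{u_i(c)}{u_S(c)}\bigl(u_i(W)+\gamma u_i(c)\bigr)>\frac bn .
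\]
\end{enumerate}
\end{proposition}
\begin{proof}
Suppose that (a) fails. Then for each $i\in S$,
\[
\sum_{c\in T\setminus W\colon i\in V_c}\frac{u_i(c)}{u_i(W)+\gamma u_i(c)}\ge\frac{u_i(T\setminus W)}{u_i(W)+\gamma M_i(T\setminus W)}>1 .
\]
Summing over $S$ and using \eqref{eq:bpi} gives $|S|<q(T\setminus W)$, a contradiction. The claim about the $2$-core follows from $u_i(T\cap W)\le u_i(W)$. For (b), the Cauchy--Schwarz inequality and \eqref{eq:bpi} give $u_S(c)^2<q(c)\sum_{i\in S}u_i(c)(u_i(W)+\gamma u_i(c))$.
\end{proof}

Part (b) says that the inequality of weak EJR+~\cite{SkoRobust} holds, up to $\gamma$ copies of $c$, for a weighted average of the group rather than for one member.

Suppose that each project can be funded any number of times, as in approval-based apportionment~\cite{BGPSW}. Apply Theorem~\ref{thm:main} to $\lfloor b/\cost(c)\rfloor+1$ copies of each $c$. Some copy of every project remains unelected, so \eqref{eq:bpi} holds for every project. The proof of (a) then applies to all proposals, with $M_i(T)$ as the error term. In this model we thus obtain the core up to $\gamma$ proposed projects, with no multiplicative loss.

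Some constant larger than one is necessary. This follows by assigning utilities to the cyclic profiles behind the ordinal lower bound of \citet{JMW}.

\begin{proposition}\label{prop:lower}
For each $0<\gamma<2$ there is an election with unit costs in which no outcome satisfies BPI up-to-$\gamma$.
\end{proposition}
\begin{proof}
Take $r$ blocks, each with $t\ge2$ voters and $t$ candidates indexed modulo $t$, and let $b=2r-1$. Voter $j$ has utility $K^{(h-j)\bmod t}$ for candidate $h$ of her block, and zero for other blocks. For every feasible $W$, some block has at most one elected candidate. Let $h$ be this candidate, or any candidate of the block if none is elected. Candidate $h+1$ is unelected, and $t-1$ voters value it at least $K$ times as much as $W$. The left-hand side of \eqref{eq:bpi} is thus at least $(t-1)/(\gamma+1/K)$. For large $r$, $t$, and $K$ this exceeds $q(c)=rt/(2r-1)$.
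\end{proof}

\section{Existence of Proportional Outcomes}

We may assume that some utility is positive. We may also assume that $q(c)\le n$ for all $c$, since more expensive candidates satisfy \eqref{eq:bpi} automatically. The proof has one parameter, $\kappa\ge137$, and we set
\[
\eta=\frac1{256+4\kappa},\qquad \lambda=\frac1{8\eta}=32+\frac\kappa2,\qquad \gamma=\frac8\eta+1=32\kappa+2049,\qquad \delta=\frac1{256m^2}.
\]
Each voter will receive a \emph{rate} $\rho_i\in(0,\infty]$, which defines her truncated utilities
\[
z_i(c)=\min(\rho_iu_i(c),\eta).
\]
For $\rho_i=\infty$ this means that $z_i(c)=\eta$ if $u_i(c)>0$, and $z_i(c)=0$ otherwise. Since $\kappa\eta\le1$, we always have $z_i(c)-\kappa z_i(c)^2\ge0$.

\subsection{Completing a Partial Outcome}

We begin with an informal calculation. Suppose that voter $i$ has utility $a_i$ from a set $L$ that we have decided to keep, and that she gains $t_i$ from a further set $X$. If $X$ is chosen as in PAV, then it costs about $\sum_i t_i/(a_i+t_i)$. Suppose also that no candidate outside $L$ collects more than its cost when each voter pays $R_i$ per unit of utility. Then $X$ costs at least $\sum_iR_it_i$. Subtracting the second bound from twice the first, and maximizing over $t_i$, we can charge voter $i$ at most $\psi(R_ia_i)$, where
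\[
\psi(y)=\bigl(\sqrt2-\sqrt y\,\bigr)_+^2 .
\]
Note that $\psi(1/2)=1/2$. So a voter who gets her money's worth for the first half of her share needs only the second half to finish. This motivates the following definition.

\begin{definition}[Base]
A \emph{base} consists of a set $L\subseteq C$ and, for each voter $i$, a rate $\rho_i$ and numbers $a_i\ge1/8$ and $R_i\ge1/2$, such that $a_i\le\rho_iu_i(L)$ whenever $\rho_i<\infty$. Its \emph{excess} and its \emph{value} are
\[
e=\sum_{c\notin L}\Bigl(\sum_{i\in V}\bigl(R_iz_i(c)-\kappa z_i(c)^2\bigr)-q(c)\Bigr)_+,
\qquad
\val=q(L)+e+\sum_{i\in V}\psi(R_ia_i).
\]
\hfill$\lrcorner$
\end{definition}

Let $h(y)=\ln y$ for $y\le4$, and $h(y)=\ln4+(y-4)/4$ for $y\ge4$. This function is concave, and $h'(y)=1/\min(y,4)$. Given a base, define for $X\subseteq C\setminus L$
\[
\Phi(X)=\sum_{i\in V}h\bigl(a_i+z_i(X)\bigr)-\sum_{c\in X}\Bigl(q(c)-\delta+\lambda\sum_{i\in V}z_i(c)^2\Bigr).
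\]
We call $X$ \emph{stable} if adding or removing one candidate cannot increase $\Phi$ by more than $\delta$. For example, a maximizer of $\Phi$ is stable.

\begin{lemma}\label{lem:complete}
If $X$ is stable, then $W=L\cup X$ satisfies \eqref{eq:bpi} for all $c\notin W$, and $q(W)\le\val+4m\delta$.
\end{lemma}
\begin{proof}
Let $t_i=z_i(X)$ and $y_i=a_i+t_i$.

\emph{Unelected candidates.} Fix $c\notin W$. Stability under adding $c$ and the concavity of $h$ give
\begin{align}\label{eq:add}
\sum_{i\in V_c}\Bigl(\frac{z_i(c)}{\min(y_i+z_i(c),4)}-\lambda z_i(c)^2\Bigr)\le q(c).
\end{align}
We show that each summand is strictly larger than the corresponding summand of \eqref{eq:bpi}. This suffices, since \eqref{eq:bpi} is trivial when $V_c=\emptyset$. Fix $i\in V_c$, and write $z=z_i(c)$ and $\bar y=\min(y_i+z,4)$.

If $z=\eta$, the summand in \eqref{eq:add} is at least $\eta/4-\lambda\eta^2=\eta/8>1/\gamma$. The summand in \eqref{eq:bpi} is at most $1/\gamma$.

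If $z<\eta$, then $\rho_i<\infty$, $z=\rho_iu_i(c)$, and $y_i\le\rho_iu_i(W)$. The summand in \eqref{eq:bpi} is therefore at most $z/(y_i+\gamma z)\le z/(\bar y+(\gamma-1)z)$. Since $\bar y\le4$ and $(\gamma-1)z<8$,
\[
\frac z{\bar y}-\frac z{\bar y+(\gamma-1)z}=\frac{(\gamma-1)z^2}{\bar y\,(\bar y+(\gamma-1)z)}>\frac{z^2}{6\eta}>\lambda z^2 .
\]

\emph{The total cost.} Let $Z=\sum_{c\in X}\sum_iz_i(c)^2$. The derivative $h'$ is $64$-Lipschitz on $[1/8,\infty)$, so for $c\in X$ we have $h(y_i)-h(y_i-z_i(c))\le h'(y_i)z_i(c)+32z_i(c)^2$. We apply stability under removing $c$ and sum over $c\in X$. As $\lambda-32=\kappa/2$, this yields
\[
q(X)\le\sum_{i\in V}h'(y_i)t_i-\frac\kappa2Z+2m\delta .
\]
By the definition of the excess,
\[
q(X)\ge\sum_{i\in V}R_it_i-\kappa Z-e .
\]
Twice the first inequality minus the second gives
\[
q(X)\le\sum_{i\in V}\bigl(2h'(y_i)-R_i\bigr)t_i+e+4m\delta .
\]
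It remains to bound the $i$-th summand by $\psi(R_ia_i)$. If $y_i\ge4$, the summand is nonpositive because $R_i\ge1/2$. If $y_i<4$ and $R_ia_i\ge2$, it is nonpositive because $2/y_i\le2/a_i\le R_i$. In the remaining case it equals
\[
2+R_ia_i-\Bigl(\frac{2a_i}{y_i}+R_iy_i\Bigr)\le2+R_ia_i-2\sqrt{2R_ia_i}=\psi(R_ia_i).\qedhere
\]
\end{proof}

\subsection{Markets}

We will build a base in rounds. In each round, the voters make offers for the remaining candidates, and these offers determine the probabilities of selection. A voter has one of three roles. A \emph{searcher} has not yet found her rate. A \emph{follower} has a fixed finite rate and continues to spend her share. An \emph{idle} voter does nothing.

\begin{definition}[Market]
Fix a set $D\subseteq C$, a weight $\alpha\in(0,1/2]$, and the roles of the voters. A \emph{market} consists of probabilities $x\colon D\to[0,1]$, offers $\pi_i\colon D\to\mathbb R$, and bills $B_i\in\mathbb R$ such that
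\begin{align}\label{eq:market}
x\cdot q+\sum_{c\in D}\Bigl(\sum_{i\in V}\pi_i(c)-q(c)\Bigr)_+\le\sum_{i\in V}B_i+\alpha\delta,
\end{align}
and the following conditions hold.
\begin{enumerate}
\item An idle voter has $\pi_i=0$ and $B_i=0$.
\item A searcher has a rate $\rho_i$ for which $\pi_i\ge(z_i-\kappa z_i^2)/(2\alpha)$. If $\rho_i=\infty$, then $B_i=1/(8\alpha)$. Otherwise, there is a function $w_i\colon D\to[0,1/64]$ with
\[
w_i\le\rho_iu_i,\qquad x\cdot w_i=\frac14,\qquad B_i=\frac1{2\alpha}\Bigl(\frac14-137\,x\cdot w_i^2\Bigr).
\]
\item A follower has a multiplier $\mu_i$ with
\[
\mu_i\ge\frac{\alpha}{2(x\cdot z_i+\alpha\delta)},\qquad \pi_i=\mu_iz_i-\kappa z_i^2,\qquad B_i=\frac\alpha2-\kappa\,x\cdot z_i^2 .
\]
\end{enumerate}
\hfill$\lrcorner$
\end{definition}

\begin{lemma}\label{lem:brouwer}
For $\kappa=137$, a market always exists.
\end{lemma}
\begin{proof}
Let $\bar\rho$ be $\eta$ divided by the smallest positive utility. The rates $\bar\rho$ and $\infty$ define the same truncated utilities. Given $x\in[0,1]^D$ and a rate $\rho_i\in[0,\bar\rho]$ for each searcher, define the offers by taking equality in the conditions on $\pi_i$ and $\mu_i$. Let $\Pi=\sum_i\pi_i$. Consider the map that replaces
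\[
x(c)\ \text{ by }\ x(c)+\Pi(c)-q(c),\qquad \rho_i\ \text{ by }\ \rho_i+\tfrac14-x\cdot z_i,
\]
and clips each coordinate to its interval. It is continuous, so by Brouwer's theorem it has a fixed point.

At this point, $x(c)>0$ implies $\Pi(c)\ge q(c)$, and $x(c)<1$ implies $\Pi(c)\le q(c)$. Hence the left-hand side of \eqref{eq:market} equals $\sum_ix\cdot\pi_i$. No searcher has $\rho_i=0$. If $\rho_i<\bar\rho$, then $x\cdot z_i=1/4$, and we take $w_i=z_i\le\eta<1/64$. If $\rho_i=\bar\rho$, then $x\cdot z_i\le1/4$, and we report the rate $\infty$. In all cases, and for followers as well, $x\cdot\pi_i\le B_i$. This gives \eqref{eq:market}.
\end{proof}

\subsection{Sampling a Base}

We start with $L=\emptyset$, and with all voters being searchers. Round $k$ has weight $\alpha_k=2^{-k}$ if there is a searcher at its start. Otherwise it has weight $\alpha_k=2^{-(k-1)}$, and it is the last round. Thus, $\alpha_1=1/2$, and the weights sum to one.

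In round $k$ we take a market on $D=C\setminus L$ with weight $\alpha_k$, and mark its components with the superscript $k$. We select each $c\in D$ independently with probability $x^k(c)$, and add the resulting set $L_k$ to $L$. A searcher \emph{succeeds} if her rate is $\infty$ or if $w_i^k(L_k)\ge1/8$. She then keeps this rate. If she succeeds in the first round with a finite rate, she is a follower in all later rounds. Any other successful searcher is idle from then on.

For a searcher with a finite rate, $w_i^k(L_k)$ has conditional mean $1/4$ and conditional variance at most $x^k\cdot(w_i^k)^2\le1/256$. By Chebyshev's inequality,
\begin{align}\label{eq:fail}
\text{in each round, a searcher fails with conditional probability at most }1/4 .
\end{align}
So the process ends with probability one. For a follower we set
\[
a_i=w_i^1(L_1)+\sum_{k\ge2}z_i(L_k),\qquad R_i=\frac12+\sum_{k\ge2}\alpha_k\mu_i^k .
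\]
For an idle voter who succeeded in round $k$ we set $R_i=1/2$. We set $a_i=w_i^k(L_k)$ if her rate is finite, and $a_i=4$ otherwise. These data form a base.

The role of the followers deserves a comment. The later rounds exist only to serve the unlucky voters. But these rounds carry half of the total weight, and the other voters would lose a constant fraction of their shares if they did not take part.

\begin{lemma}\label{lem:sample}
Whichever markets are used, the base satisfies $\E[\val]\le n\bigl(1-\frac7{128m}\bigr)$.
\end{lemma}
\begin{proof}
We first split the value among the voters. For every $c$ outside the final set $L$ and every voter $i$,
\[
\sum_k\alpha_k\pi_i^k(c)\ge R_iz_i(c)-\kappa z_i(c)^2 .
\]
For a follower this is immediate from the definition of $R_i$. For an idle voter, the round of her success contributes at least $(z_i(c)-\kappa z_i(c)^2)/2$, and her other offers are nonnegative. Since the weights sum to one, the excess $e$ is at most the sum, over all rounds, of the second term in \eqref{eq:market}. Moreover, $q(L_k)$ has conditional mean $x^k\cdot q$. Therefore,
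\begin{align}\label{eq:split}
\E[\val]\le\delta+\sum_{i\in V}\E[\Gamma_i],\qquad\text{where }\ \Gamma_i=\sum_kB_i^k+\psi(R_ia_i).
\end{align}

Fix a voter $i$. We will show that $\E[\Gamma_i]\le1+\delta-\frac1{16m}$. If her rate in the first round is $\infty$, then $\Gamma_i=1/4$ and we are done. Assume that it is finite, and define
\[
N=w_i^1(L_1)-\frac14+\sum_{k\ge2}\bigl(z_i(L_k)-x^k\cdot z_i\bigr),
\qquad
Q=x^1\cdot(w_i^1)^2+\sum_{k\ge2}x^k\cdot z_i^2,
\]
where the sums over $k\ge2$ are included only if she becomes a follower. The variable $N$ is a sum of martingale differences, whose conditional variances are bounded by the corresponding terms of $Q$. Also, $\E[Q]$ is finite, since $\E[\sum_kx^k(c)]\le1$ for each $c$. Hence
\begin{align}\label{eq:moments}
\E[N]=0,\qquad \E[N^2]\le\E[Q].
\end{align}
Let $N'=N-\delta/2$. We compare $\Gamma_i$ with
\[
\Lambda=1-N'+136\,N'^2-137\,Q .
\]

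\emph{The voter succeeds in the first round.} Since $\sum_{k\ge2}\alpha_k=1/2$ and $\kappa\ge137$, her bills sum to at most $1/2-137Q$. To get $\Gamma_i\le\Lambda$ it suffices to show that
\begin{align}\label{eq:psi}
\psi(R_ia_i)\le\frac12-N'+136N'^2 .
\end{align}
If $N'<-1/4$, this follows from $\psi\le2$. Assume that $N'\ge-1/4$. Let
\[
R'=\sum_{k\ge2}\alpha_k\mu_i^k,\qquad A'=\sum_{k\ge2}(x^k\cdot z_i+\alpha_k\delta).
\]
Then $R_i=1/2+R'$ and $a_i=(1/4+N')+A'$. By the Cauchy--Schwarz inequality and the condition on the multipliers,
\[
R'A'\ge\Bigl(\sum_{k\ge2}\sqrt{\alpha_k\mu_i^k(x^k\cdot z_i+\alpha_k\delta)}\Bigr)^2\ge\Bigl(\sum_{k\ge2}\frac{\alpha_k}{\sqrt2}\Bigr)^2=\frac18 .
\]
Let $s=\sqrt{1+4N'}$. Applying the Cauchy--Schwarz inequality once more,
\[
\sqrt{R_ia_i}\ge\sqrt{\tfrac12\bigl(\tfrac14+N'\bigr)}+\sqrt{R'A'}\ge\frac{s+1}{\sqrt8}.
\]
We have $\sqrt{1+t}\ge1+t/2-t^2/2$ for all $t\ge-1$, and so $s\ge1+2N'-8N'^2$. Consequently,
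\[
\psi(R_ia_i)\le\frac{(3-s)^2}8=\frac{10+4N'-6s}8\le\frac12-N'+6N'^2,
\]
which proves \eqref{eq:psi}.

\emph{The voter fails in the first round.} Condition on the outcome of this round. Now $N'<-1/8$, so $\Lambda\ge13/4-137Q$. Her first bill is $1/4-137Q$. By \eqref{eq:fail}, she is still a searcher in round $k\ge2$ with probability at most $4^{2-k}$, and then her bill is at most $2^{k-3}$. Her later bills thus sum to at most $\sum_{k\ge2}2^{1-k}=1$ in expectation. As $\psi\le2$, the conditional expectation of $\Gamma_i$ is at most $13/4-137Q\le\Lambda$.

Combining the two cases with \eqref{eq:moments}, we get
\[
\E[\Gamma_i]\le\E[\Lambda]\le1+\frac\delta2+34\delta^2-\E[Q]\le1+\delta-\frac1{16m}.
\]
The last step uses $\delta\le1/68$ and $Q\ge x^1\cdot(w_i^1)^2\ge(x^1\cdot w_i^1)^2/m=1/(16m)$. The lemma now follows from \eqref{eq:split}, because $2\delta\le1/(128m)$.
\end{proof}

\begin{proof}[Proof of the first part of Theorem~\ref{thm:main}]
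Take $\kappa=137$, so that $\gamma=6433$. By Lemmas~\ref{lem:brouwer} and~\ref{lem:sample}, there is a base with $\val\le n-\frac{7}{128m}\le n-4m\delta$. Lemma~\ref{lem:complete} extends it to a feasible outcome that satisfies \eqref{eq:bpi}.
\end{proof}

\section{Computation of Proportional Outcomes}

Only the fixed point in Lemma~\ref{lem:brouwer} stands in the way of an algorithm. We replace it with the average of a sequence of offers. A searcher's rate may vary widely along this sequence. We show that her average offer is still as good as an offer at a single rate, at the price of a larger $\kappa$.

\begin{lemma}\label{lem:compute}
For $\kappa=2^{28}$, a market can be computed in time polynomial in the size of its input and in $1/\alpha$.
\end{lemma}
\begin{proof}
Let $\eta_1=2^{-17}$ and $f(\zeta)=\zeta-2^{16}\zeta^2$. This function is increasing on $[0,\eta_1]$, and $f(\eta_1)=\eta_1/2$. Note that $64\eta\le\eta_1$. We compute $x_1,\ldots,x_H\in[0,1]^D$, starting from $x_1=0$. In step $t$ the offers $\pi_{i,t}$ are as follows.
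\begin{itemize}
\item An idle voter offers zero.
\item A follower offers $\mu_{i,t}z_i-\kappa z_i^2$, where $\mu_{i,t}=\alpha/(2(x_t\cdot z_i+\alpha\delta))$.
\item A searcher offers $f(\zeta_{i,t})/(2\alpha)$, where $\zeta_{i,t}=\min(\rho_{i,t}u_i,\eta_1)$. She uses $\rho_{i,t}=\infty$ if this gives $x_t\cdot\zeta_{i,t}\le1/4$. Otherwise she uses a finite rate with $x_t\cdot\zeta_{i,t}=1/4$, found by solving a piecewise linear equation.
\end{itemize}
Let $g_t=\sum_i\pi_{i,t}-q$, and let $x_{t+1}$ be $x_t+\tau g_t$ clipped to $[0,1]^D$. The Euclidean norm of $g_t$ is at most some $G$ that is polynomial in $n$, $m$, and $1/\alpha$. As in \cite{Zink}, for every $x'\in[0,1]^D$,
\[
\|x_{t+1}-x'\|^2\le\|x_t-x'\|^2-2\tau(x'-x_t)\cdot g_t+\tau^2G^2 .
\]
Choose $\tau=\alpha\delta/(2G^2)$ and $H=\lceil4mG^2/(\alpha\delta)^2\rceil$. Summing over $t$ gives $\avg_t\,(x'-x_t)\cdot g_t\le\alpha\delta/2$. If each $x_t$ is rounded to polynomially many bits, the same holds with the bound $\alpha\delta$.

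Let $x$ and $\pi_i$ be the averages of $x_t$ and $\pi_{i,t}$. Taking for $x'$ the indicator of $\{c\colon\sum_i\pi_i(c)>q(c)\}$, we see that the left-hand side of \eqref{eq:market} is at most $\sum_i\avg_t\,x_t\cdot\pi_{i,t}+\alpha\delta$. It remains to check, for each voter, the conditions of her role and the inequality $\avg_t\,x_t\cdot\pi_{i,t}\le B_i$. For a follower, take $\mu_i=\avg_t\mu_{i,t}$. The bound on $\mu_i$ follows by convexity, and the bound on her spending is immediate.

Fix a searcher and omit the index $i$. Her average spending is at most
\begin{align}\label{eq:spend}
\frac1{2\alpha}\Bigl(\frac14-2^{16}\avg_t\,x_t\cdot\zeta_t^2\Bigr).
\end{align}
Let $\sigma$ be the $\lceil H/2\rceil$-th smallest of the rates $\rho_t$. At least half of the rates are at least $\sigma$, and at least half are at most $\sigma$. If $\sigma=\infty$, we give her the rate $\infty$. Indeed, then $\avg_tf(\zeta_t(c))\ge\eta_1/4\ge\eta$ whenever $u(c)>0$.

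Assume that $\sigma<\infty$. Let
\[
r_t=\min(\rho_t/\sigma,8),\qquad s_t=\min(\sigma/\rho_t,8),
\]
and let $r$ and $s$ be the averages of these numbers. Both lie in $[1/2,8]$. For every $\theta\in[1/4,4]$ we have $\theta r_t+s_t/\theta\ge2$, since either $r_ts_t=1$ or one of $r_t,s_t$ equals $8$. Averaging with $\theta=\sqrt{s/r}$ gives $rs\ge1$. We give the searcher the rate $\rho=\sigma/s$.

For $z=\min(\rho u,\eta)$ we have $r_tsz\le\min(\rho_tu,64\eta)\le\zeta_t$. Since $f$ is increasing and $r_ts\le64$,
\[
\avg_tf(\zeta_t)\ge rsz-2^{16}(64z)^2\ge z-\kappa z^2,
\]
as required of her offer. Finally, let $w(c)=0$ if $x(c)=0$, and otherwise let
\[
w(c)=\frac1{x(c)}\avg_t\ x_t(c)\,\frac{s_t\zeta_t(c)}s .
\]
This is a convex combination of the numbers $s_t\zeta_t(c)/s$. Each of them is at most $\rho u(c)$, and at most $16\zeta_t(c)\le1/64$. Since $s_t=0$ when $\rho_t=\infty$, we have $x\cdot w=1/4$. By Jensen's inequality, $x\cdot w^2\le256\avg_t\,x_t\cdot\zeta_t^2$. As $256\cdot137\le2^{16}$, the expression \eqref{eq:spend} is at most her bill.
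\end{proof}

\begin{proof}[Proof of the second part of Theorem~\ref{thm:main}]
Take $\kappa=2^{28}$, so that $\gamma<2^{34}$. We sample a base using the markets from Lemma~\ref{lem:compute}. By Lemma~\ref{lem:sample} and Markov's inequality, with probability at least $5/(128m)$ we have
\[
\val\le n\Bigl(1-\frac2{128m}\Bigr)\le n-4m\delta .
\]
By \eqref{eq:fail}, the process needs more than $k$ rounds with probability at most $n\cdot4^{1-k}$. We abort it after $k=O(\log(nm))$ rounds, chosen so that this probability is at most $1/(128m)$. Then $1/\alpha$ is polynomial in every round.

We find a stable set by local search from $X=\emptyset$. We evaluate each change of $\Phi$ with precision $\delta/4$, and make a move if the computed gain exceeds $\delta/2$. Each move increases $\Phi$ by at least $\delta/4$, and $\Phi(X)-\Phi(\emptyset)\le8nm\eta+m\delta$ for all $X$. So the search ends after polynomially many moves, at a stable set. By Lemma~\ref{lem:complete}, the resulting outcome satisfies \eqref{eq:bpi}, and it is feasible with probability at least $1/(32m)$. We repeat the whole procedure until the outcome is feasible.
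\end{proof}

\section{From Bounded PAV Improvement to the Core}

The factor $2$ in Proposition~\ref{prop:impl} comes from proposals that reuse elected candidates. We now reduce it to $1+\varepsilon$. The idea is to spend a small part of the budget according to Theorem~\ref{thm:main}. This gives each voter a scale such that few voters see many candidates above their scale in any proposal. Below that scale we can use the following result, which extends the harmonic entropy rule of \citet{BGP}.

\begin{theorem}[{\citet[Theorem~1 and its proof]{SkoCore}}]\label{thm:sko}
Suppose that all utilities lie in $[0,1]$ and that each voter has a positive utility for some candidate. Then there are a feasible outcome $W$ and nonnegative numbers $r_i$ and $p_i(c)$, for $i\in V$ and $c\in W$, such that $r_i+p_i(W)=1$ and $p_i(c)\le r_iu_i(c)$. Moreover, $\sum_ip_i(c)\le q(c)$ for all $c\in W$, and $\sum_ir_iu_i(c)<q(c)$ for all $c\notin W$.
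\end{theorem}

\begin{theorem}\label{thm:core}
For each $\varepsilon\in(0,1]$ there is $J=O(\varepsilon^{-3})$ such that every election with additive utilities has an outcome in the $(1+\varepsilon)$-core up-to-$J$.
\end{theorem}
\begin{proof}
Voters whose utilities are all zero never gain from a proposal. Removing them only increases the shares of the others, so we may assume that there are none. Let $\beta=\varepsilon/8$, $\gamma=6433$, and $J=\lceil(1+\gamma\beta)/\beta^3\rceil$.

Let $W_0$ satisfy BPI up-to-$\gamma$ for the budget $\beta b$, and let $\theta_i=\beta u_i(W_0)$. We call $c$ \emph{large} for $i$ if $u_i(c)>\theta_i$. Let $\hat u_i(c)=1$ if $c$ is large for $i$, let $\hat u_i(c)=0$ if $u_i(c)=0$, and let $\hat u_i(c)=u_i(c)/\theta_i$ otherwise. Apply Theorem~\ref{thm:sko} to $\hat u$ with the budget $(1-\beta)b$, obtaining $W_1$, $r$, and $p$. The outcome $W=W_0\cup W_1$ is feasible.

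Suppose that a nonempty group $S$ can afford $T$, and that all $i\in S$ have
\begin{align}\label{eq:block}
u_i(T)>(1+\varepsilon)u_i(W)+JM_i(T\setminus W).
\end{align}
Let $S_1$ consist of the members of $S$ for whom $T\setminus W$ contains at least $J$ large candidates. If $c$ is large for $i$, then $u_i(c)/(u_i(W_0)+\gamma u_i(c))\ge\beta/(1+\gamma\beta)$. Summing \eqref{eq:bpi} for $W_0$ over $T\setminus W$ gives $|S_1|\cdot J\beta/(1+\gamma\beta)\le q(T)/\beta$. Hence $|S_1|\le\beta q(T)$.

Now consider $i\in S\setminus S_1$. The large candidates in $T\setminus W$ give her a utility of at most $JM_i(T\setminus W)$. By \eqref{eq:block}, the other candidates in $T\setminus W$ give her more than $u_i(W\setminus T)+\varepsilon u_i(W)$. In particular $\theta_i>0$, and
\[
\hat u_i(T)>\hat u_i(W)+\varepsilon\,\frac{u_i(W)}{\theta_i}\ge\Bigl(1+\frac\varepsilon2\Bigr)\bigl(\hat u_i(W_1)+1\bigr).
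\]
The second inequality holds because $u_i(W)/\theta_i$ is at least $\hat u_i(W)$ and at least $8/\varepsilon$.

Set $P_i(c)=p_i(c)$ for $c\in W_1$, and $P_i(c)=r_i\hat u_i(c)$ otherwise. Then $\sum_iP_i(c)\le q(c)/(1-\beta)$ for every $c$. The conditions on the payments give $r_i\ge1/(\hat u_i(W_1)+1)$ and
\[
P_i(T)\ge1+r_i\bigl(\hat u_i(T)-\hat u_i(W_1)-1\bigr)>1+\frac\varepsilon2=1+4\beta .
\]
Summing over $S\setminus S_1$ and using $\beta\le1/8$, we conclude that
\[
|S|\le\Bigl(\beta+\frac1{(1-\beta)(1+4\beta)}\Bigr)q(T)<q(T).
\]
This contradicts the assumption that $S$ can afford $T$.
\end{proof}

\section{Conclusion}

We have shown that the marginal-gain guarantee of PAV extends to arbitrary costs and additive utilities, up to a constant number of copies of the challenger. The guarantee uses the exact budget, can be verified directly, and can be met in expected polynomial time. It yields the core up to a constant number of proposed projects when proposals avoid the elected candidates, or when projects can be repeated.

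Two questions remain. First, we do not know whether the core up-to-$\gamma$ is always nonempty for some constant $\gamma$, that is, whether Theorem~\ref{thm:core} holds with $\varepsilon=0$. Lemma~\ref{lem:complete} lets the surplus on some elected candidates cover the deficit on others, which a certificate for the core does not allow. Second, our constants are far too large for practical use. The best constant for BPI lies between $2$ and $6433$, and it would be valuable to find a simple rule that comes close to the lower end.

\end{document}
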